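\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wdeg}{wdeg}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}

\title{Optimal Testing of Reed-Muller Codes on Lines at Every Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The line test of Rubinfeld and Sudan estimates the distance of a function $f:\F_q^n\to\F_q$ from the polynomials of degree $d$ by the average distance of its restrictions to lines. Previous analyses tolerate a constant fraction of errors only when the rate $d/q$ is small. At high rate, a constant fraction was known only for the plane test, which reads $q^2$ points (Guo, Haramaty, and Sudan, FOCS 2015).

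We determine the exact soundness radius of the line test over prime fields at every constant rate that is at least $1/2$. Write $\delta=1-d/q$. If the local distance is bounded below $\delta^2$, then it equals the global distance up to a factor of $1+O(1/q)$, in every dimension. This fails at $\delta^2$. We also determine the robustness of the test up to a factor of two: it lies between $\delta/2-o(1)$ and $\delta$.

In characteristic $p$, we show that the test is robust at every constant rate below $1-1/p$. From that rate on it is not robust, even as a test for the lifted Reed-Solomon code that it characterizes. In two variables, a constant number of directions suffices to reach the same radius, at the cost of a small slack in the degree.
\end{abstract}

\section{Introduction}

Testing whether a function is close to a low-degree polynomial is one of the oldest problems in property testing, and a basic component of Probabilistically Checkable Proofs (PCPs). Let $\F$ be a field of size $q$ and characteristic $p$, and let $\RM[n,q,d]$ be the Reed-Muller code, consisting of the functions $\F^n\to\F$ of total degree at most $d$. A tester for this code typically restricts the input to a random subspace and examines the restriction.

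One line of work bounds the probability that the restriction is not exactly a codeword. It includes the optimal testers of \cite{BKSSZ10,KM22} and the recent testers of Kelman, Meir, and Zheng \cite{KMZ26}, which make random queries inside the subspace in order to withstand an online adversary. A second line of work asks for more: the restriction should be about as \emph{far} from the code as the input is. This is the guarantee used in PCP composition and in tolerant testing. We study it for the smallest possible subspaces, which are lines.

Fix $1\le d<q$. We call $\rho=d/q$ the \emph{rate}, since up to rounding it is the rate of the Reed-Solomon code seen on a line, and we write $\delta=1-\rho$. The \emph{local distance} of $f:\F^n\to\F$ is
\[
\lambda(f)=\E_{\ell}\Big[\min_{\deg P\le d}\dist(f|_\ell,P)\Big],
\]
where $\ell$ is a uniformly random affine line and $\dist$ is the fractional Hamming distance. Equivalently, $\lambda(f)$ is the rejection probability of the line-versus-point test with the best table of line polynomials. It is always at most $\dist(f,\RM[n,q,d])$. The \emph{soundness radius} of the test is the value of $\lambda(f)$ up to which the two quantities must be asymptotically equal. The \emph{robustness} of the test is the smallest possible value of their ratio.

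The test was introduced in \cite{RS96}, and a constant radius for it was a key step in the proof of the PCP theorem \cite{ALMSS98}. Friedl and Sudan \cite{FS95} showed that lines characterize the Reed-Muller code precisely when $\rho<1-1/p$. In this full range they could handle only local distance $O(1/d^2)$. They handled constant local distance when $q\ge cd$ for a large constant $c$, and later analyses of the line test have also assumed that the rate is small. To see why, we look at the two standard methods.

\paragraph{Locating the errors.}
Polishchuk and Spielman \cite{PS94} use two families of parallel lines. They multiply $f$ by a polynomial that vanishes on the errors, and then show that this polynomial can be divided out. The division step needs $d<q/2$. One can try to use more directions, but a single polynomial must then vanish on the errors from all of them, and its degree must stay below $\delta q$. This confines the method to very small error rates.

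\paragraph{Interpolating a surface.}
The analyses in the high-error regime \cite{AS03,HKSS24,DKTZ26} pass a surface through the graph of $f$ and show that it has a factor $z-Q(x,y)$. The degree of the surface has to be well below $q$. It is also a large multiple of $d$, so again the rate must be small.

\paragraph{Surfaces of degree larger than $q$.}
We allow the degree of the surface to be a large multiple of $q$. In exchange, we make the surface vanish to high order on the vertical line above every point of $\F^2$. The quantity we control is the degree minus the zeros forced in this way, which we call the \emph{excess}. It plays the role that the degree plays in univariate decoding, and it lets us work up to half the minimum distance at any rate.

\subsection{Main Results}

Throughout the paper we write
\begin{equation}\label{eq:params}
\alpha=\min\Big\{\frac{\delta}{2},\ \delta-\frac1p\Big\}
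\qquad\text{and}\qquad
\theta=\min\{\delta^2,\ \alpha\}.
\end{equation}
Both are positive exactly when $\rho<1-1/p$. In the informal statements below, $\rho$ is a constant and $q$ is large. No constant depends on $n$.

\paragraph{Reed-Muller Codes.}
Our main result is the following.

\begin{theorem}[Informal Version of Theorem~\ref{thm:radius}]\label{thm:radius-inf}
If $\lambda(f)$ is bounded below $\theta$, then
\[
\dist(f,\RM[n,q,d])=(1+O(1/q))\,\lambda(f).
\]
\end{theorem}

When $\rho\ge1/2$ and $p\ge 1/(\rho\delta)$, and in particular over large prime fields with $\rho\ge 1/2$, we have $\theta=\delta^2$. A simple polynomial of degree $d+1$ has local distance less than $\delta^2$ and global distance about $\delta$ (Theorem~\ref{thm:example}). \emph{The soundness radius in this range is therefore exactly $(1-\rho)^2$.} For $\rho\le1/2$ and $p\ge5$, the theorem holds up to the unique decoding radius $\delta/2$.

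Beyond the radius the two distances can differ, and we bound their ratio.

\begin{theorem}[Informal Version of Theorem~\ref{thm:robust}]
Every function $f$ satisfies $\lambda(f)\ge(\alpha-o(1))\cdot\dist(f,\RM[n,q,d])$.
\end{theorem}

For $p\ge2/\delta$ this gives robustness $\delta/2-o(1)$. The same example shows that the robustness is at most $\delta$.

In two variables, the proof uses very few of the lines.

\begin{theorem}[Informal Version of Theorem~\ref{thm:plane}]
Let $n=2$, and fix any set of $K$ directions, where $K$ is a large enough constant. Suppose that the average distance $\gamma$ of $f$ on the lines in these directions is bounded below $\theta$. Then $f$ is $(\gamma+o(1))$-close to a polynomial of degree $d+o(q)$, where the error terms vanish as $K$ grows.
\end{theorem}

\paragraph{Lifted Codes.}
The lifted Reed-Solomon code of \cite{GKS13} consists of the functions that have degree at most $d$ on every line. It equals the Reed-Muller code for $\rho<1-1/p$, and is larger at higher rates. One might expect the line test to remain robust for this code, since the code is defined by the test. It does not.

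\begin{theorem}[Informal Version of Theorem~\ref{thm:lifted}]
If $1-1/p\le\rho<1$, then some function with local distance at most $2/q$ is $\delta/2$-far from the lifted Reed-Solomon code.
\end{theorem}

Together, these results settle at which constant rates the line test is robust, in every characteristic.

\paragraph{Comparison with \cite{FS95}, \cite{GHS15} and \cite{DKTZ26}.}
Friedl and Sudan bound the global distance by $2\lambda(f)$ in two cases: when $\lambda(f)=O(1/d^2)$, and when $\lambda(f)$ is bounded below $1/8$ and $q\ge cd$. Theorem~\ref{thm:radius-inf} replaces $O(1/d^2)$ by a constant at every constant rate below $1-1/p$. To our knowledge, no constant radius for the line test was previously known at rates above $1/2$.

Guo, Haramaty, and Sudan \cite{GHS15} proved robustness at all rates for the plane test, which reads $q^2$ points. Their robustness is a large power of $\delta$. More generally, they test the lift of a $t$-dimensional code on subspaces of dimension $2t$. Theorem~\ref{thm:lifted} shows that dimension $t$ cannot suffice in general.

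In the high-error regime, Harsha, Kumar, Saptharishi, and Sudan \cite{HKSS24} proved soundness at agreement $\rho^{\tau}$ for a constant $\tau>0$. Dao, Kominers, Thaler, and Zheng \cite{DKTZ26} obtain agreement $C\rho^{1/3}$, and show that this exponent is optimal over general fields. Their radius is larger than ours when $\rho$ is small. It is vacuous once $\rho\ge C^{-3}$, so the results are complementary.

\subsection{Technical Overview}

Most of the work is in the plane. There we prove a \emph{rational agreement lemma}. If $f$ is within distance $\gamma<\alpha$ of degree $d$ on a large constant times $q$ of the $q^2+q$ lines, then $f$ is close to a rational function $N/E$ with $\deg E=o(q)$ and $\deg N\le d+o(q)$.

\paragraph{Proof outline.}
The polynomial closest to $f$ on a line defines a curve in $\F^3$. By interpolation, many of these curves lie on one irreducible surface $B(x,y,z)=0$, which has bounded degree $r$ in $z$ and total degree $O(q)$. We then compare two bounds on the excess of $B$.

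The upper bound comes from a second interpolation, performed modulo $B$. If the excess of $B$ were larger than $-r(\delta-\gamma)$, we would find another surface through the same curves, and the curves are too numerous for that. The lower bound comes from the discriminant of $B$. If $B$ has two distinct roots in $z$, then its excess is at least $-r\delta/2$. As $\gamma<\delta/2$, the surface has a single root. A derivative argument shows that this root is a rational function, and B\'ezout's theorem shows that its denominator has small degree.

The value $\delta^2$ appears in the next step. A rational function that is not a codeword restricts to a codeword on at most about a $\rho$ fraction of the lines. On each of the remaining $\delta$ fraction, it is about $\delta$-far from the code. Finally, we pass from planes to $\F^n$ by repeated self-correction.

Several ingredients are borrowed. Interpolation with multiplicities is due to Guruswami and Sudan \cite{GS99}, and our use of it over all of $\F^2$ is close in spirit to Pellikaan and Wu \cite{PW04}. Extracting a linear factor from a polynomial of high degree in $z$ is modeled on Bogomolov's instability argument \cite{Bog79}, although we use no results about vector bundles. Claim~\ref{clm:poles} adapts the resultant argument of \cite{PS94}, and the self-correction step follows \cite{FS95,HKSS24}.

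\section{Preliminaries}

\paragraph{Notation.}
We assume that $n\ge2$, and that all lines and planes are affine. We write $\RM$ for $\RM[n,q,d]$ when the dimension is clear. Given $f$, we fix for each line $\ell$ a polynomial $P_\ell$ of degree at most $d$ that is closest to $f|_\ell$, and set $\lambda_\ell=\dist(f|_\ell,P_\ell)$. The line is \emph{$\gamma$-close} if $\lambda_\ell\le\gamma$. Distinct polynomials of degree at most $d$ are at distance at least $\delta$, so any such polynomial at distance less than $\delta/2$ from $f|_\ell$ equals $P_\ell$. For a set $S$ of directions in $\F^2$, we let $\mathcal L_S$ be the set of the $|S|q$ lines in these directions.

\paragraph{Polynomials.}
We write $\ord_uH$ for the order of vanishing of $H\in\F[x,y]$ at the point $u$. We use three known facts.

\begin{fact}[\cite{FS95}]\label{fact:fs}
If $d<q-q/p$ and $\lambda(f)=0$, then $f\in\RM$.
\end{fact}

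\begin{fact}[Schwartz-Zippel with multiplicities \cite{DKSS13}]\label{fact:sz}
Every nonzero $H\in\F[x,y]$ satisfies $\E_{u\in\F^2}[\ord_uH]\le\deg H/q$.
\end{fact}

\begin{fact}[B\'ezout]\label{fact:bezout}
Let $E,N\in\F[x,y]$ be coprime, with $E$ nonconstant. For any constants $c_u\in\F$,
\[
\sum_{u\in\F^2}\ord_uE\cdot\ord_u(N-c_uE)\le\deg E\cdot\deg N .
\]
\end{fact}

The constants are allowed because the intersection multiplicity of $E$ and $N$ at $u$ depends only on the ideal that they generate.

\paragraph{Sampling.}
The following bounds are standard.

\begin{claim}\label{clm:sampling}
\begin{enumerate}
\item If $h:\F^2\to\mathbb R$ and $\ell$ is uniform in $\mathcal L_S$, then $\Var_\ell\big[\E_{u\in\ell}h(u)\big]\le\E[h^2]/|S|$.
\item If $h$ is a real function on the lines of $\F^n$ and $\Pi$ is a uniform plane, then $\Var_\Pi\big[\E_{\ell\subset\Pi}h(\ell)\big]\le2\E[h^2]/q$.
\end{enumerate}
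\end{claim}
\begin{proof}
We may assume that $\E h=0$. Averaging along a direction is an orthogonal projection, and the projections of $h$ for different directions are orthogonal. The first item is then Bessel's inequality.

For the second item, let $\bar h(x)=\E_{\ell\ni x}h(\ell)$. The values of a function at two distinct random elements of a finite set are nonpositively correlated. Applied to two points of a random line, this gives $\E_\ell(\E_{x\in\ell}\bar h)^2\le\E[\bar h^2]/q$. Since $\E[\bar h^2]=\E_\ell[h(\ell)\E_{x\in\ell}\bar h]$, Cauchy-Schwarz gives $\E[\bar h^2]\le\E[h^2]/q$. Applied to two lines through $x$ in a random plane $\Pi\ni x$, it gives
\[
\E_{\Pi,\,x\in\Pi}\Big(\E_{\ell:\,x\in\ell\subset\Pi}h(\ell)\Big)^2\le\E[\bar h^2]+\frac{\E[h^2]}{q}.
\]
Jensen's inequality over $x\in\Pi$ completes the proof.
\end{proof}

\section{The Rational Agreement Lemma}

In this section $f$ is a function on $\F^2$. We prove the following lemma, which makes no assumption on how the close lines are arranged.

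\begin{lemma}[Rational Agreement]\label{lm:rational}
For all $\eta,\zeta\in(0,1)$ there is a constant $K$ such that the following holds. Let $0\le\gamma\le\alpha-\eta$, and suppose that more than $Kq$ lines are $\gamma$-close. Then there are coprime $E,N\in\F[x,y]$ with $E\ne0$ such that
\[
\deg E\le\zeta q,\qquad \deg N\le d+\zeta q,\qquad \Pr_{u\in\F^2}[N(u)\ne f(u)E(u)]\le\gamma+\zeta .
\]
\end{lemma}

There are only $q(q+1)$ lines, so a hypothesis of this form forces $q>K-1$. We may therefore take $q$ to be large whenever it is in force.

\subsection{The Excess Lemma}

Let $A\in\F[x,y,z]$ be nonzero. Its weighted degree $\wdeg A$ is computed with weights $1,1,d$ for $x,y,z$. For $u\in\F^2$, expand
\[
A=\sum_{c}A_{u,c}(x,y)\,(z-f(u))^c .
\]
For $s\in\{0,1\}$, define
\[
\nu_u^s(A)=\min_c\,(\ord_uA_{u,c}+sc)
\qquad\text{and}\qquad
\ex_s(A)=\frac{\wdeg A}{q}-\E_{u\in\F^2}[\nu_u^s(A)] .
\]
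Thus $\nu_u^0$ is the multiplicity along the vertical line above $u$, and $\nu_u^1$ is the multiplicity at the point $(u,f(u))$. We call $\ex_0$ and $\ex_1$ the \emph{excesses}. Both $\wdeg$ and $\nu_u^s$ are additive on products.

Suppose that $\deg_zA=r$. The coefficient of $z^r$ has degree at most $\wdeg A-rd$ and order at least $\nu_u^0(A)$ at each $u$. Fact~\ref{fact:sz} and the bound $\nu^1_u\le\nu^0_u+r$ then give
\begin{equation}\label{eq:trivial}
\ex_0(A)\ge r\rho\qquad\text{and}\qquad \ex_1(A)\ge -r .
\end{equation}

For a line $\ell$ with an affine parametrization $\ell(t)$, put $A_\ell(t)=A(\ell(t),P_\ell(t))$. This polynomial has degree at most $\wdeg A$. We say that $A$ \emph{vanishes over} $\ell$ if $A_\ell$ is the zero polynomial.

As an example, let $Q$ be a polynomial of degree $d$ at distance $\gamma$ from $f$. Then $z-Q$ has excesses $\rho$ and $\rho-(1-\gamma)$. The next lemma says that every surface through many close curves does essentially as well, per unit of degree in $z$.

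\begin{lemma}[Excess]\label{lm:excess}
For all $b\ge1$ and $\xi\in(0,1)$ there is a constant $K$ such that the following holds for every $\gamma\in[0,1]$. Let $B$ be irreducible, with $1\le r:=\deg_zB\le b$ and $\wdeg B\le bq$. If $B$ vanishes over more than $Kq$ lines that are $\gamma$-close, then
\[
\ex_0(B)\le r\rho+\xi\qquad\text{and}\qquad\ex_1(B)\le-r(\delta-\gamma)+\xi .
\]
\end{lemma}

We first set up a dimension count, which we will use twice. Fix $s\in\{0,1\}$, and define
\begin{align*}
M(R)&=\{A:\deg_zA\le R\},\\
W(R,D)&=\{A\in M(R):\wdeg A\le D\},\\
I_u(R,k)&=\{A\in M(R):\nu^s_u(A)\ge k\},
\end{align*}
where the zero polynomial is included in each space. Let $\phi(j)=j(j+1)/2$ for $j\ge0$ and $\phi(j)=0$ for $j<0$. This is a convex function. For $D\ge Rd$, and with codimension taken in $M(R)$, we have
\[
\dim W(R,D)=\sum_{c=0}^R\binom{D-cd+2}{2},\qquad
\codim I_u(R,k)=\sum_{c=0}^R\phi(k-sc).
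\]
Given integers $R\ge1$ and $k\ge5R$, we set
\[
a=\lfloor s\gamma R\rfloor+1,\qquad D=(k-a)q,\qquad t_c=c(s-\rho)-a-\tfrac12 .
\]

\begin{claim}\label{clm:vanish}
Let $\ell$ be $\gamma$-close, and let $G\in W(R,D)$. Suppose that for each $u\in\ell$, the polynomial $G$ is the sum of an element of $I_u(R,k)$ and a polynomial that vanishes over $\ell$. Then $G$ vanishes over $\ell$.
\end{claim}
\begin{proof}
At a point $u\in\ell$ with $P_\ell(u)=f(u)$, the polynomial $G_\ell$ vanishes to order at least $k$. At the other points of $\ell$ it vanishes to order at least $k-sR$. So it has at least $kq-s\gamma Rq>D$ roots, counted with multiplicity.
\end{proof}

For $0\le c\le R$, we have $\binom{D-cd+2}{2}=\frac{q^2}{2}(k-a-c\rho)^2+O(kq)$. Expanding this square and the one in $\phi(k-sc)$ gives
\[
\binom{D-cd+2}{2}-q^2\phi(k-sc)=kq^2\Big(t_c+O\Big(\frac{R^2}{k}+\frac1q\Big)\Big),
\]
with absolute implied constants. Hence the number of unknowns minus the number of conditions is
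\begin{equation}\label{eq:chi}
\chi:=\dim W(R,D)-\sum_u\codim I_u(R,k)=kq^2\Big(\sum_{c=0}^Rt_c+O\Big(\frac{R^3}{k}+\frac Rq\Big)\Big).
\end{equation}
Our first use of this count produces a surface.

\begin{claim}\label{clm:surface}
For each $\eta>0$ there is a constant $b$ such that the following holds if $q\ge b$ and $\gamma\le\delta/2-\eta$. Some nonzero $A$ with $\deg_zA\le b$ and $\wdeg A\le bq$ vanishes over every $\gamma$-close line.
\end{claim}
\begin{proof}
Take $s=1$ and $R=\lceil3/\eta\rceil$. Then
\[
\sum_{c=0}^Rt_c=(R+1)\Big(\frac{R\delta}{2}-a-\frac12\Big)\ge(R+1)\Big(R\eta-\frac32\Big)\ge1 .
\]
So $\chi>0$ once $k$ and $q$ are large in terms of $R$. Any nonzero element of $W(R,D)\cap\bigcap_uI_u(R,k)$ works, by Claim~\ref{clm:vanish}.
\end{proof}

The second use is the same count modulo $B$.

\begin{proof}[Proof of Lemma~\ref{lm:excess}]
Suppose that for some $s\in\{0,1\}$ the bound fails, that is,
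\begin{equation}\label{eq:fail}
\ex_s(B)+r(s-\rho-s\gamma)>\xi .
\end{equation}
Write $\wdeg B=\beta q$, $\nu_u=\nu^s_u(B)$ and $\bar\nu=\E_u\nu_u$. Let $R=\lceil5b^2/\xi\rceil$. By \eqref{eq:trivial}, both $\bar\nu$ and $|\ex_s(B)|$ are at most $2b\le R$.

We look for $G\in W(R,D)$ that is not a multiple of $B$ and satisfies
\begin{equation}\label{eq:modB}
G\in I_u(R,k)+B\cdot M(R-r)\qquad\text{for every }u\in\F^2 .
\end{equation}
By additivity of $\nu_u^s$, a product $BH$ with $H\in M(R-r)$ lies in $I_u(R,k)$ exactly when $H\in I_u(R-r,k-\nu_u)$. The number of linear conditions that \eqref{eq:modB} imposes at $u$ is therefore at most
\[
\codim I_u(R,k)-\codim I_u(R-r,k-\nu_u).
\]
By additivity of the degrees, the multiples of $B$ in $W(R,D)$ form a copy of $W(R-r,D-\beta q)$. So the required $G$ exists provided that $\chi>\chi'$, where
\[
\chi':=\dim W(R-r,D-\beta q)-\sum_u\codim I_u(R-r,k-\nu_u).
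\]

Convexity gives $\sum_u\phi(k-\nu_u-sc)\ge q^2\phi(k-\bar\nu-sc)$. We now expand as in \eqref{eq:chi} and use $\beta-\bar\nu=\ex_s(B)$, obtaining
\[
\chi'\le kq^2\Big(\sum_{c=0}^{R-r}\big(t_c-\ex_s(B)\big)+O\Big(\frac{R^3}{k}+\frac Rq\Big)\Big).
\]
For $R-r<c\le R$ we have $t_c\ge R(s-\rho-s\gamma)-r-1$. Together with \eqref{eq:fail}, this gives
\begin{align*}
\frac{\chi-\chi'}{kq^2}
&\ge\sum_{c=R-r+1}^Rt_c+(R-r+1)\ex_s(B)-O\Big(\frac{R^3}{k}+\frac Rq\Big)\\
&\ge R\xi-r(r+1)-2br-O\Big(\frac{R^3}{k}+\frac Rq\Big).
\end{align*}
Since $R\xi\ge5b^2$ and $r(r+1)+2br\le4b^2$, this is positive once $k$ and $q$ are large in terms of $R$. Fix such a $k$ and such a $G$.

By Claim~\ref{clm:vanish}, $G$ vanishes over every $\gamma$-close line over which $B$ vanishes. The polynomials $B$ and $G$ are coprime. So $\Res_z(B,G)$ is a nonzero element of $\F[x,y]$ that lies in the ideal $(B,G)$ and has degree at most $(R+k)bq$. It is divisible by the equation of each of these lines, so there are at most $(R+k)bq$ of them. This is a contradiction for $K$ large enough.
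\end{proof}

\subsection{Proof of Lemma~\ref{lm:rational}}

Set $\xi=\zeta\eta/3$, and take $b$ and $A$ from Claim~\ref{clm:surface}. The factors of $A$ that do not involve $z$ vanish over at most $bq$ lines. There are at most $b$ other irreducible factors. One of them, $B$, therefore vanishes over more than $(K-b)q/b$ lines that are $\gamma$-close. For $K$ large, Lemma~\ref{lm:excess} applies to $B$.

Write $r=\deg_zB$ and $\wdeg B=\beta q$. Let $\pi$ be the largest power of $p$, possibly $1$, such that $B\in\F[x,y,z^\pi]$. We show in turn that $r=\pi$, that $\pi=1$, and that $\beta$ is close to $\rho$.

\begin{claim}\label{clm:disc}
$r=\pi$.
\end{claim}
\begin{proof}
View $B$ as a polynomial in $w=z^\pi$, of degree $j=r/\pi$, and suppose that $j\ge2$. This polynomial is irreducible, and its derivative in $w$ is nonzero. So its discriminant $H\in\F[x,y]$ is nonzero.

Every monomial of the discriminant is a product of $2j-2$ coefficients whose indices add up to $j(j-1)$. The coefficient of $w^c$ has degree at most $\beta q-c\pi d$. Hence
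\[
\deg H\le(2j-2)\beta q-j(j-1)\pi d .
\]
The discriminant is unchanged when we expand in powers of $w-f(u)^\pi=(z-f(u))^\pi$ instead. In that expansion, the coefficient with index $c$ has order at least $\nu_u^1(B)-c\pi$ at $u$. Hence
\[
\ord_uH\ge(2j-2)\nu^1_u(B)-j(j-1)\pi .
\]
Fact~\ref{fact:sz} now gives $\ex_1(B)\ge-r\delta/2$. Comparing with Lemma~\ref{lm:excess}, we get $r(\delta/2-\gamma)\le\xi$. This is impossible, because $\delta/2-\gamma\ge\eta>\xi$.
\end{proof}

Thus $B=Ez^\pi-N$, where $E\ne0$ and $N$ are coprime, $\deg E\le\beta q-\pi d$ and $\deg N\le\beta q$. Put $N_u=N-f(u)^\pi E$. Then
\begin{equation}\label{eq:nus}
\nu_u^0(B)=\min\{\ord_uE,\ \ord_uN_u\},\qquad
\nu_u^1(B)=\min\{\ord_uE+\pi,\ \ord_uN_u\}.
\end{equation}

\begin{claim}
$\pi=1$.
\end{claim}
\begin{proof}
Suppose that $\pi\ge p$, and consider $E\,\partial_xN-N\,\partial_xE$ and $E\,\partial_yN-N\,\partial_yE$. If both were zero, coprimality would force all first derivatives of $E$ and $N$ to vanish. Then $B$ would be a $p$-th power, which it is not. Let $H$ be a nonzero one of the two.

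We have $\deg H\le2\beta q-\pi d$. Replacing $N$ by $N_u$ does not change $H$, so \eqref{eq:nus} gives
\[
\ord_uH\ge\ord_uE+\ord_uN_u-1\ge\nu_u^0(B)+\nu_u^1(B)-1 .
\]
By Fact~\ref{fact:sz}, $\ex_0(B)+\ex_1(B)\ge\pi\rho-1$. Comparing with Lemma~\ref{lm:excess}, we get $\pi(\delta-\gamma)\le1+2\xi$. But $\delta-\gamma\ge1/p+\eta$, so the left side is at least $1+2\eta$.
\end{proof}

So $B=Ez-N$. Let $k_u=\nu_u^0(B)$ and $\bar k=\E_uk_u$. By \eqref{eq:nus}, $\nu_u^1(B)$ is either $k_u$ or $k_u+1$. Let $Z$ be the set of points at which it equals $k_u$. Outside $Z$ we have $\ord_uN_u\ge1$, which means that $N(u)=f(u)E(u)$. The density of the complement of $Z$ is $\ex_0(B)-\ex_1(B)$. So \eqref{eq:trivial} and Lemma~\ref{lm:excess} give
\begin{equation}\label{eq:Z}
\Pr_u[u\in Z]\le\gamma+\xi\qquad\text{and}\qquad\beta\le\bar k+\rho+\xi .
\end{equation}

\begin{claim}
$\bar k\le2\xi/\eta$.
\end{claim}
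\begin{proof}
If $E$ is constant then $\bar k=0$. Otherwise, Fact~\ref{fact:bezout} together with \eqref{eq:nus} and \eqref{eq:Z} gives
\begin{equation}\label{eq:bez}
\E[k_u^2]+\bar k-\E[k_u\mathbf 1_{u\in Z}]=\E[k_u\,\nu_u^1(B)]\le(\beta-\rho)\beta\le(\bar k+\xi)(\bar k+\rho+\xi).
\end{equation}
We now use the fact that $k_u$ is an integer. If $u'$ is an independent copy of $u$, then
\[
\E[(k_u-\bar k)\mathbf 1_{u\in Z}]\le\tfrac12\E|k_u-\bar k|\le\tfrac12\E|k_u-k_{u'}|\le\tfrac12\E(k_u-k_{u'})^2=\E[k_u^2]-\bar k^2 .
\]
So the left side of \eqref{eq:bez} is at least $\bar k^2+(1-\gamma-\xi)\bar k$. Rearranging gives $(\delta-\gamma-3\xi)\bar k\le2\xi$. Finally, $\delta-\gamma\ge2\eta$ and $3\xi\le\eta$.
\end{proof}

By \eqref{eq:Z}, it follows that $\beta\le\rho+3\xi/\eta=\rho+\zeta$. This gives both degree bounds, and the first part of \eqref{eq:Z} gives the agreement. Lemma~\ref{lm:rational} is proved. \qed

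\section{Soundness of the Line Test}

We now state our results formally. The quantities $\alpha$ and $\theta$ are those of \eqref{eq:params}.

\begin{theorem}\label{thm:radius}
For every $\eta>0$ there is a constant $C$ such that the following holds for all $q\ge C$, $1\le d<q$ and $n\ge2$. If $f:\F^n\to\F$ satisfies $\lambda(f)\le\theta-\eta$, then
\[
\lambda(f)\le\dist(f,\RM)\le(1+C/q)\,\lambda(f).
\]
\end{theorem}

\begin{theorem}\label{thm:robust}
For every $\eta>0$ there is a constant $C$ such that for all $q\ge C$, $1\le d<q$ and $n\ge2$, every $f:\F^n\to\F$ satisfies
\[
\lambda(f)\ge(\alpha-\eta)\cdot\dist(f,\RM).
\]
\end{theorem}

Both rest on the following statement about the plane.

\begin{theorem}\label{thm:plane}
For all $\eta,\zeta\in(0,1)$ there is a constant $K$ such that the following holds. Let $S$ be a set of at least $K$ directions in $\F^2$, and let $f:\F^2\to\F$ satisfy $\lambda_S:=\E_{\ell\in\mathcal L_S}\lambda_\ell\le\theta-\eta$. Then there is a polynomial $Q$ with
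\[
\deg Q\le d+\zeta q\qquad\text{and}\qquad\dist(f,Q)\le\lambda_S+\zeta .
\]
If $S$ contains all the directions, then $\deg Q\le d$.
\end{theorem}

\subsection{Two Variables: Proof of Theorem~\ref{thm:plane}}

We first show that a function with a pole cannot be a polynomial on too many lines.

\begin{claim}\label{clm:poles}
Let $0<\eps\le1/3$ and $|S|\ge\eps^{-2}$. Let $E,N$ be coprime, with $1\le\deg E\le\eps q$ and $\deg N\le d+\eps q$. Then $E|_\ell$ divides $N|_\ell$ for at most a $\rho+5\eps$ fraction of the lines $\ell\in\mathcal L_S$.
\end{claim}
\begin{proof}
Let $e=\deg E$. For a direction $v$, choose linear coordinates in which the lines in direction $v$ are $y=c$, and let $e_v=\deg_xE$. The top-degree form of $E$ is divisible by $y^{e-e_v}$. Different directions give different linear factors, so $\sum_v(e-e_v)\le e$. Thus at most $1/\eps\le\eps|S|$ directions have $e_v<(1-\eps)e$.

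Fix any other direction. The resultant $T(y)=\Res_x(E,N)$ is nonzero and has degree at most $e\deg N$. Discard the at most $\eps q$ values $c$ at which the leading coefficient of $E$ in $x$ vanishes. Up to sign and a power of this coefficient, $T$ is the determinant of multiplication by $N$ on $\F(y)[x]/(E)$, in the basis $1,x,\dots,x^{e_v-1}$. The entries of this matrix have no pole at a remaining value $c$. If $E(x,c)$ divides $N(x,c)$, then they all vanish at $c$, so $T$ has a root of multiplicity at least $e_v$ there. The number of such $c$ is at most $\deg N/(1-\eps)\le(\rho+3\eps)q$. Adding the discarded lines and directions gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\eps=\min\{\eta/10,\zeta/2\}$ and $\gamma=\theta-\eta/2$, and take $K\ge\eps^{-2}$. By Markov's inequality, at least $\eta|S|q/2$ lines are $\gamma$-close. For $K$ large, we can apply Lemma~\ref{lm:rational} with parameters $\eta/2$ and $\eps$ to obtain $E$ and $N$.

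Let $\gamma_0$ be the density of the set $\{N\ne fE\}$, and let $\gamma_\ell$ be its density on the line $\ell$. Then $\gamma_0\le\gamma+\eps\le\delta/2$. By Claim~\ref{clm:sampling}, $\E_{\ell\in\mathcal L_S}|\gamma_\ell-\gamma_0|\le\eps$.

Call $\ell$ \emph{exact} if $N|_\ell=P_\ell\cdot E|_\ell$ as polynomials, and let $\mu$ be the fraction of exact lines in $\mathcal L_S$. On an exact line, $f(u)=P_\ell(u)$ implies $N(u)=f(u)E(u)$, so $\lambda_\ell\ge\gamma_\ell$. On any other line, $N-P_\ell E$ has at most $d+\eps q$ roots. These include all points at which both $f=P_\ell$ and $N=fE$, so $\lambda_\ell\ge\delta-\eps-\gamma_\ell$. Averaging over the lines,
\begin{equation}\label{eq:avg}
\lambda_S\ge\mu\gamma_0+(1-\mu)(\delta-\gamma_0)-2\eps .
\end{equation}
Since $\gamma_0\le\delta/2$, this shows in particular that $\gamma_0\le\lambda_S+\zeta$.

Suppose that $\mu\le\rho+5\eps$. The coefficient of $\mu$ in \eqref{eq:avg} lies in $[-1,0]$, so
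\[
\lambda_S\ge\rho\gamma_0+\delta(\delta-\gamma_0)-7\eps\ge\min\{\delta^2,\delta/2\}-7\eps>\theta-\eta .
\]
The middle step holds because the expression is linear in $\gamma_0\in[0,\delta/2]$, with values $\delta^2$ and $\delta/2$ at the endpoints. This contradicts the hypothesis, so $\mu>\rho+5\eps$.

Claim~\ref{clm:poles} now shows that $E$ is constant, and we take $Q=N/E$. Finally, suppose that $S$ contains all directions and that $\deg Q>d$. The top-degree form of $Q$ vanishes at the direction of every exact line. So $\mu\le\deg Q/(q+1)\le\rho+\eps$, which is again a contradiction.
\end{proof}

\subsection{Many Variables: Proof of Theorem~\ref{thm:radius}}

The lower bound on $\dist(f,\RM)$ follows by restricting a closest codeword to each line. The upper bound follows by iterating one correction step.

\begin{lemma}\label{lm:correct}
Let $C_0=72/\eta^2$, let $q$ be large in terms of $\eta$, and suppose that $\lambda(f)\le\theta-\eta$. Then there is a function $g$ with
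\[
\lambda(g)\le\frac{C_0}{q}\,\lambda(f)\qquad\text{and}\qquad\dist(f,g)\le\Big(1+\frac{C_0}{q}\Big)\lambda(f).
\]
\end{lemma}
\begin{proof}
For a plane $\Pi$, let $\lambda_\Pi=\E_{\ell\subset\Pi}\lambda_\ell$, and call $\Pi$ \emph{good} if $\lambda_\Pi\le\theta-\eta/2$. We have $\E[\lambda_\ell^2]\le\lambda(f)$. By Claim~\ref{clm:sampling} and Chebyshev's inequality, the fraction of planes that are not good is at most $8\lambda(f)/(q\eta^2)$.

In a good plane, apply Theorem~\ref{thm:plane} with parameters $\eta/2$ and $\eta/4$. It gives a polynomial $Q_\Pi$ of degree at most $d$ whose distance $\gamma_\Pi$ from $f|_\Pi$ is at most $\delta/2-\eta/4$. By Claim~\ref{clm:sampling}, $Q_\Pi$ is at distance less than $\delta/2$ from $f$ on all but a $16\gamma_\Pi/(q\eta^2)$ fraction of the lines of $\Pi$. On each such line, $Q_\Pi|_\ell=P_\ell$. Hence $\lambda_\Pi\ge\gamma_\Pi-16\gamma_\Pi/(q\eta^2)\ge\gamma_\Pi/2$, and so
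\[
\Pr_{\ell\subset\Pi}[Q_\Pi|_\ell\ne P_\ell]\le\frac{32\lambda_\Pi}{q\eta^2}.
\]

Now pick a uniform point $x$ and two independent lines $\ell,\ell'$ through it. If the lines are distinct, they span a uniform plane, and each of them is uniform in that plane. Therefore
\[
\Pr[P_\ell(x)\ne P_{\ell'}(x)]\le\frac{(8+2\cdot32)\lambda(f)}{q\eta^2}=\frac{C_0}{q}\lambda(f).
\]
Let $g(x)$ be the most common value of $P_\ell(x)$ over the lines through $x$. The largest probability in a distribution is at least its collision probability, so $\Pr_{x,\ell\ni x}[g(x)\ne P_\ell(x)]\le C_0\lambda(f)/q$. This bounds $\lambda(g)$. Since $\Pr_{x,\ell\ni x}[f(x)\ne P_\ell(x)]=\lambda(f)$, it also bounds $\dist(f,g)$.
\end{proof}

Assume that $q\ge2C_0$, and apply the lemma repeatedly. The local distance at least halves in each step, and it can take only finitely many values. So we reach a function with local distance zero. The hypothesis implies $\delta>1/p$, so this function is in $\RM$ by Fact~\ref{fact:fs}. Its distance from $f$ is at most
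\[
\Big(1+\frac{C_0}{q}\Big)\sum_{i\ge0}\Big(\frac{C_0}{q}\Big)^i\lambda(f)\le\Big(1+\frac{4C_0}{q}\Big)\lambda(f).
\]
This proves Theorem~\ref{thm:radius}. \qed

\subsection{Robustness: Proof of Theorem~\ref{thm:robust}}

In this subsection the implied constants depend on $\eta$. We may assume that $\alpha>\eta$ and $\lambda(f)\le\alpha-\eta$, since otherwise there is nothing to prove. Then $\theta\ge\eta^2$.

\paragraph{Small Distance Case:}
By Theorem~\ref{thm:radius}, every $g$ with $\lambda(g)\le\eta^2/2$ has $\dist(g,\RM)\le2\lambda(g)$. As $\alpha\le1/2$, this proves the theorem when $\lambda(f)\le\eta^2/2$. It also shows that
\begin{equation}\label{eq:weak}
\dist(g,\RM)\le\frac{2}{\eta^2}\lambda(g)\qquad\text{for every function }g.
\end{equation}

\paragraph{Large Distance Case:}
Suppose that $\lambda(f)>\eta^2/2$, and set $\eps=\eta^5/16$. We correct $f$ using Taylor expansions of rational functions.

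Say that a pair $(E,N)$ of polynomials on a line $\ell$ \emph{fits} if $E\ne0$, $\deg E\le\eps q$, $\deg N\le d+\eps q$, and $N=fE$ on all but an $\alpha-\eta/8$ fraction of $\ell$. For two fitting pairs, $N_1E_2-N_2E_1$ has degree at most $d+2\eps q$ and at least $d+\eta q/4$ roots. So all fitting pairs define the same rational function $F_\ell$.

For a point $x$, define $g_x:\F^n\to\F$ as follows. Set $g_x(x)=f(x)$. On the rest of each line $\ell\ni x$, let $g_x$ be the degree-$d$ Taylor polynomial of $F_\ell$ at $x$. If $F_\ell$ does not exist or has a pole at $x$, use zero instead.

We first show that $g_x$ is close to $f$ on average. If $\lambda_\ell\le\alpha-\eta/8$, then $(1,P_\ell)$ fits, so $g_x=P_\ell$ on $\ell\setminus\{x\}$ for every $x\in\ell$. Each of the other lines contributes at most $1\le\lambda_\ell/(\alpha-\eta/8)$ to the distance. Hence
\begin{equation}\label{eq:gx}
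\E_x\dist(f,g_x)\le\frac{\lambda(f)}{\alpha-\eta/8}.
\end{equation}

Next we show that $g_x$ has small local distance. By Claim~\ref{clm:sampling}, all but an $O(1/q)$ fraction of the planes $\Pi$ have $\E_{\ell\subset\Pi}\lambda_\ell\le\alpha-\eta/2$. In such a plane, at least an $\eta/4$ fraction of the lines are $(\alpha-\eta/4)$-close. Lemma~\ref{lm:rational}, with parameters $\eta/4$ and $\eps$, gives $E$ and $N$ such that $N=fE$ on all but an $\alpha-3\eta/16$ fraction of $\Pi$. At most $\eps q$ lines divide $E$. By Claim~\ref{clm:sampling} again, the restriction of $(E,N)$ fits on all but an $O(1/q)$ fraction of the lines of $\Pi$.

All but an $\eps$ fraction of the points $x\in\Pi$ have $E(x)\ne0$. For such a point, the degree-$d$ Taylor polynomial of $N/E$ at $x$ agrees with $g_x$ on $\ell\setminus\{x\}$, for every line $\ell\ni x$ on which $(E,N)$ fits. Thus
\[
\E_{x,\,\Pi\ni x}\dist(g_x|_\Pi,\RM)\le\eps+O(1/q).
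\]
A random line in a random plane through $x$ is within total variation distance $O(1/q)$ of a uniform line. Therefore $\E_x\lambda(g_x)\le2\eps$ for large $q$.

Combining this with \eqref{eq:weak} and \eqref{eq:gx},
\[
\dist(f,\RM)\le\frac{\lambda(f)}{\alpha-\eta/8}+\frac{4\eps}{\eta^2}\le\frac{\lambda(f)}{\alpha-\eta}.
\]
For the last step, the two fractions with numerator $\lambda(f)$ differ by at least $3\eta\lambda(f)\ge\eta^3$. \qed

\subsection{Matching Examples}

The first example uses the familiar fact that a polynomial of degree $d+1$ loses its top term in some directions.

\begin{theorem}\label{thm:example}
For $1\le d\le q-2$ and $n\ge2$, there is a function $f$ with
\[
\dist(f,\RM)\ge\delta-\frac1q\qquad\text{and}\qquad\lambda(f)\le\delta\Big(\delta-\frac1q\Big).
\]
\end{theorem}
\begin{proof}
Let $f=\prod_{c\in T}(x_1-cx_2)$ for a set $T\subset\F$ of size $d+1$. The first bound is the Schwartz-Zippel lemma. On a line with direction $v$, the coefficient of $t^{d+1}$ is $f(v)$. This is nonzero with probability at most $(q-d)/(q+1)\le\delta$, and when it is zero we have $\lambda_\ell=0$. Every line has $\lambda_\ell\le\delta-1/q$, by interpolation at $d+1$ points.
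\end{proof}

The second example shows that the restriction $\rho<1-1/p$ cannot be removed by passing to the lifted code. It is a variant with a pole of the function $(x_1^{p-1}x_2)^{q/p}$ used in \cite{FS95}.

\begin{theorem}\label{thm:lifted}
For every $\eta>0$ there is a constant $C$ such that the following holds for $q\ge C$ and $n\ge2$. If $q-q/p-1\le d\le(1-\eta)q$, then some $f$ with $\lambda(f)\le2/q$ is at distance more than $\delta/2$ from every function $g$ with $\lambda(g)=0$.
\end{theorem}
\begin{proof}
Let $f=(x_2/x_1)^{q/p}$ when $x_1\ne0$, and let $f=0$ otherwise. On all but a $1/q$ fraction of the lines, we can take $t=x_1$ as the parameter and write $x_2=at+c$. For $t\ne0$, the function $f$ then equals
\[
P_{a,c}(t)=a^{q/p}+c^{q/p}\,t^{\,q-1-q/p},
\]
which has degree at most $d$. So $\lambda(f)\le2/q$.

Suppose that $\lambda(g)=0$ and $\dist(f,g)\le\delta/2$. By fixing $x_3,\dots,x_n$ suitably, we may assume that $n=2$. By Claim~\ref{clm:sampling}, the distance between $f$ and $g$ is at most $3\delta/4$ on all but $O(q/\eta^2)$ lines. If $x_2=ax_1+c$ is such a line, then $g$ is at distance at most $3\delta/4+1/q<\delta$ from $P_{a,c}$ on it. So $g$ equals $P_{a,c}$ there, and $g(0,c)=a^{q/p}$. For large $q$, two of these lines have the same $c$ and different $a$. This is a contradiction, because $a\mapsto a^{q/p}$ is injective.
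\end{proof}

\section{Application to Testing with an Online Adversary}

In the online-corruption model of \cite{KRV23}, an adversary may overwrite $t$ values of the input after each query. The semi-sample-based testers of \cite{KMZ26} resist such an adversary by sampling inside a random $k$-dimensional subspace, and their analysis takes $k\ge8d+O(1)$. Over large fields, Theorem~\ref{thm:radius} shows that every $k\ge1$ is sound, and that the tester can be made tolerant.

\begin{theorem}
For every $\eta>0$ there is a constant $C$ such that the following holds. Let $q\ge C$, $\eta\le\gamma\le\theta$ and $1\le k\le n$, and set $Q=C\binom{k+d}{d}\log q$. Suppose that $t\le q^k/(CQ)$. Then there is a tester with at most $Q$ queries in the $t$-online-corruption model that satisfies the following:
\begin{itemize}
\item Completeness: If $\dist(f,\RM)\le\gamma-\eta$, it accepts with probability at least $2/3$.
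\item Soundness: If $\dist(f,\RM)\ge\gamma$, it rejects with probability at least $2/3$.
\end{itemize}
\end{theorem}
\begin{proof}
For a random $k$-dimensional affine subspace $U$, let $h(U)=\dist(f|_U,\RM)$. Restricting closest codewords shows that $\lambda(f)\le\E h(U)\le\dist(f,\RM)$. So $\E h(U)\le\gamma-\eta$ in the completeness case. In the soundness case, Theorem~\ref{thm:radius} gives $\E h(U)\ge\gamma-\eta/4$.

The tester picks $O(\eta^{-2})$ independent subspaces, and makes $O(\eta^{-2}\binom{k+d}{d}\log q)$ uniform queries in each. In each subspace it finds the smallest fraction of answers that disagree with a polynomial of degree at most $d$. It accepts if the average of these fractions is at most $\gamma-5\eta/8$.

There are at most $q^{\binom{k+d}{d}}$ polynomials on each subspace. By Hoeffding's inequality and a union bound, the average computed from the true values is within $\eta/8$ of $\E h(U)$ with probability at least $5/6$. Given the past, each query is uniform in its subspace, and at most $tQ$ values have been overwritten. So the expected fraction of corrupted answers is at most $1/C$. By Markov's inequality, the corruptions move the average by at most $\eta/8$ with probability at least $5/6$.
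\end{proof}

\section{Further Directions}

Our bounds are not tight in the following cases.
\begin{itemize}
\item Rates Below One Half: For $\rho<1/2$ and $p\ge5$, we place the soundness radius between $\delta/2$ and $\delta^2$. Is it $\delta^2$ at every constant rate over prime fields? Claim~\ref{clm:disc} stops at $\delta/2$, so going further requires an understanding of surfaces with several roots.
\item Small Characteristic: We do not know whether the term $\delta-1/p$ in \eqref{eq:params} is tight, although Theorem~\ref{thm:lifted} shows that robustness is lost at the rate where it vanishes.
\item The Robustness Constant: In large characteristic, a factor of two separates Theorems~\ref{thm:robust} and~\ref{thm:example}.
\end{itemize}

\end{document}
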